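\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\D{\mathrm{D}}
\def\T{\mathrm{T}}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\h{\mathrm{h}}
\def\s{\mathrm{s}}
\def\E{\mathscr{E}}
\def\I{\mathscr{I}}
\def\M{\mathscr{M}}
\def\O{\mathscr{O}}
\def\R{\mathscr{R}}
\def\S{\mathscr{S}}
\def\Cset{\mathbb{C}}
\def\Kset{\mathbb{K}}
\def\Lset{\mathbb{L}}
\def\Rset{\mathbb{R}}
\def\Zset{\mathbb{Z}}
\def\id{\mathrm{id}}
\def\loc{\mathrm{loc}}
\def\Re{\operatorname{Re}}
\def\sech{\operatorname{sech}}
\def\diag{\operatorname{diag}}
\def\Gal{\operatorname{Gal}}
\def\SL{\mathrm{SL}}

\begin{document}

\title{Algebraic conditions for bifurcations of homoclinic orbits without invariant manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
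\maketitle

\begin{abstract}
We describe the differential Galois group of the variational equation along an arbitrary homoclinic orbit to a hyperbolic equilibrium of an analytic system. Bl\'azquez-Sanz and Yagasaki showed that a second bounded solution makes this group triangularizable when the dimension is four, the eigenvalues are real and the orbit lies on an analytic invariant surface. We replace the last two hypotheses by a necessary and sufficient condition, which every Hamiltonian system satisfies. For two degrees of freedom we also prove the converse, under generic local conditions. In any dimension, for orbits in general position, we give conditions under which the Galois group determines the number of bounded solutions. Polynomial counterexamples show that the original statement fails without the invariant surface in general, and fails even with it in every dimension above four.
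\end{abstract}

\section{Introduction}

Saddle-node and pitchfork bifurcations of homoclinic orbits take place where stable and unstable manifolds are tangent. They have been analyzed by Lin's method \cite{K97} and by Melnikov's method \cite{BY12a,G92}. This paper concerns the relation between such a tangency and solvability of the linearized flow by quadratures.

Consider a real analytic system
\begin{equation}
\dot x=f(x),\quad x\in\Rset^n,
\label{eqn:sys}
\end{equation}
under two standing assumptions.
\begin{enumerate}
\item[\bf(H1)] The origin is an equilibrium, and $\D f(0)$ has no eigenvalue on the imaginary axis.
\item[\bf(H2)] There is an orbit $x^\h(t)$ homoclinic to the origin.
\end{enumerate}
The \emph{variational equation (VE)} along $x^\h$ and its adjoint are
\begin{align}
\dot\xi&=\D f(x^\h(t))\xi,\label{eqn:ve}\\
\dot\psi&=-\D f(x^\h(t))^\T\psi.\label{eqn:ave}
\end{align}
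Let $V$ be the space of complex solutions of \eqref{eqn:ve}, let $B$ be the subspace of those bounded on $\Rset$, and put $n_0=\dim B$. Since $\dot x^\h\in B$, tangency is expressed by the condition
\begin{enumerate}
\item[\bf(C)] $n_0\ge2$.
\end{enumerate}

Bl\'azquez-Sanz and Yagasaki \cite[Theorem~1.1]{BY12a} proved that (C) makes the differential Galois group of \eqref{eqn:ve} triangularizable if $n=4$, the eigenvalues of $\D f(0)$ are real, and a two-dimensional analytic invariant manifold contains the origin and $x^\h$. See \cite{BY12b} for a version for Sturm-Liouville problems. Yagasaki \cite[Theorem~1.1]{Y21} kept the first two hypotheses and weakened the third. His condition (B2) asks that $x^\h$ be an analytic function of a single exponential at each end. His condition (B3) asks for an unbounded solution of \eqref{eqn:ve} with a prescribed form at both ends.

These proofs complete the orbit to a Riemann surface and compute two monodromy matrices. The same device is used in applications of the Morales-Ramis theory \cite{MR01} to connecting orbits, for example in \cite{MP99,Y03,Y25}. A typical homoclinic orbit, however, involves several exponentials at each end and has no such completion.

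We therefore begin with a coefficient field that exists for every orbit. Let $\Kset$ be the field of functions meromorphic near $\Rset$ which, near each of $t=+\infty$ and $t=-\infty$, have the form
\begin{equation}
g_1(x^\h(t))/g_2(x^\h(t)),\qquad g_1,g_2\ \mbox{holomorphic at $0\in\Cset^n$}.
\label{eqn:K}
\end{equation}
The germs $g_1,g_2$ may differ at the two ends. Let $G\subset\mathrm{GL}(V)$ be the differential Galois group of \eqref{eqn:ve} over $\Kset$, and $G^0$ its identity component. The VE is \emph{integrable} if $G^0$ is solvable. In the settings of \cite{BY12a,Y21}, $G$ is exactly the group studied there (Remark~\ref{rmk:same}).

At each end, $x^\h$ and the solutions of \eqref{eqn:ve} and \eqref{eqn:ave} have unique convergent expansions
\begin{equation}
\sum_{\omega\in\Cset}p_\omega(t)\e^{\omega t}
\label{eqn:exp}
\end{equation}
with polynomial coefficients (Section~3). The $\omega$ with $p_\omega\ne0$ are the \emph{exponents}, and the expansion is \emph{secular} if some $p_\omega$ is nonconstant. Let $\Lambda_\pm$ be the additive group generated by the exponents of $x^\h$ at $\pm\infty$. We call a solution \emph{pure} at $\pm\infty$ if its exponents there lie in one coset of $\Lambda_\pm$, and it is secular there only if $x^\h$ is.

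\begin{thm}
\label{thm:four}
Let $n=4$ and assume {\rm(C)}.
\begin{enumerate}
\item[(i)] $G$ is triangularizable if and only if \eqref{eqn:ave} has a nonzero bounded solution which is pure at both ends.
\item[(ii)] If \eqref{eqn:sys} has a nonconstant analytic first integral $F$ on a connected neighborhood of $x^\h(\Rset)\cup\{0\}$, then the VE is integrable. If also $\D F(x^\h(0))\ne0$, then $G$ is triangularizable. In particular, $G$ is triangularizable for every Hamiltonian system.
\end{enumerate}
\end{thm}

Part (i) contains the theorems of \cite{BY12a,Y21} (Remark~\ref{rmk:old}).

To treat higher dimensions and the converse, let $\lambda=(\lambda_1,\ldots,\lambda_{n_\s})$ list the stable eigenvalues with multiplicity. Throughout, $\alpha$ is a vector of nonnegative integers and $e_i$ is a standard basis vector. We say that $x^\h$ is in \emph{general position} if the following holds.
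\begin{enumerate}
\item[\bf(H3)] The relation $\lambda_i=\alpha\cdot\lambda$ implies $\alpha=e_i$, and every $\lambda_i$ is an exponent of $x^\h$ at $+\infty$. The same is true of the unstable eigenvalues at $-\infty$.
\end{enumerate}
Thus the flows on the stable and unstable manifolds are linearizable, and the orbit avoids the coordinate hyperplanes. For Hamiltonian systems we use two more conditions, which involve only the equilibrium.
\begin{enumerate}
\item[\bf(H4)] Eq.~\eqref{eqn:sys} has an analytic Hamiltonian $H$, $n=2m$, and $\lambda_i+\lambda_j=\alpha\cdot\lambda$ implies $\alpha=e_i+e_j$.
\end{enumerate}
The Birkhoff normal form then begins with
\begin{equation}
H=H(0)+\sum_j\lambda_jI_j+\frac12\sum_{j,k}a_{jk}I_jI_k+\cdots,\quad I_j=q_jp_j,
\label{eqn:bnf}
\end{equation}
where $A=(a_{jk})$ is symmetric. Define $j^*$ by $\lambda_{j^*}=\overline{\lambda_j}$.
\begin{enumerate}
\item[\bf(H5)] The form $I^\T AI$ is definite on the real $(m-1)$-dimensional space
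$\I=\{I\in\Cset^m\mid I_{j^*}=\overline{I_j},\ \lambda\cdot I=0\}$.
\end{enumerate}
This is the analogue for a saddle of the usual quasi-convexity. For $m=2$ it reduces to the isoenergetic twist condition
\[
\tau:=a_{11}\lambda_2^2-2a_{12}\lambda_1\lambda_2+a_{22}\lambda_1^2\ne0.
\]

\begin{thm}
\label{thm:ham}
Let $n=2m$ and let the eigenvalues be $\pm\lambda_1,\ldots,\pm\lambda_m$, as in Hamiltonian or reversible systems. Assume {\rm(H3)}. Then $G$ is connected, and each composition factor of the $G$-module $V$ is either a trivial line or a plane on which $G$ acts as the whole of $\SL(2,\Cset)$. The number $r$ of planes satisfies
\[
r\le m-n_0,
\]
with equality under {\rm(H4)} and {\rm(H5)}. Hence $G$ is triangularizable if $n_0=m$, and under {\rm(H4)} and {\rm(H5)} the VE is integrable only if $n_0=m$.
\end{thm}

\begin{cor}
\label{cor:iff}
Let \eqref{eqn:sys} be Hamiltonian with $n=4$ and $|\lambda_1|\le|\lambda_2|$. Suppose that $2\lambda_2/\lambda_1\notin\Zset$ and $\tau\ne0$. Then
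\[
\mbox{\rm(C)}\iff\mbox{$G$ is triangularizable}\iff\mbox{the VE is integrable}.
\]
This holds for every homoclinic orbit if the origin is a saddle-focus, and for all but at most eight orbits if the eigenvalues are real.
\end{cor}

For a saddle-focus, this may be compared with Devaney's theorem \cite{D76} that a transverse homoclinic orbit produces horseshoes. In general systems, bounded solutions are detected by the space $V^G$ of vectors fixed by $G$.

\begin{thm}
\label{thm:fix}
Let $n$ be arbitrary and assume {\rm(H3)}. Then $B\subset V^G$. Moreover $B=V^G$, so that {\rm(C)} is equivalent to $\dim V^G\ge2$, in each of the following cases:
\begin{enumerate}
\item[(i)] no unstable eigenvalue is an integer combination of the stable ones, and vice versa;
\item[(ii)] {\rm(H4)} holds and $\det A\ne0$.
\end{enumerate}
\end{thm}

Finally, (C) alone does not imply integrability.

\begin{thm}
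\label{thm:no}
Each of the following classes contains a polynomial system with real eigenvalues for which {\rm(C)} holds and the VE is not integrable:
\begin{enumerate}
\item[(i)] reversible systems with $n=4$ and a symmetric orbit $x^\h$ satisfying {\rm(B2)};
\item[(ii)] systems with $x^\h$ on an invariant plane, for any given $n\ge5$;
\item[(iii)] Hamiltonian systems with $x^\h$ on an invariant plane and $n_0=m$, for any given $n=2m\ge6$.
\end{enumerate}
\end{thm}

So neither the invariant manifold of \cite{BY12a} nor (B3) of \cite{Y21} can simply be deleted, and (H3) cannot be deleted from Theorem~\ref{thm:ham}. As in \cite{BY12a}, integrability refers to a neighborhood of the real orbit. Over a smaller coefficient field our nonintegrability statements remain true, but we make no claim of integrability there.

Section~2 reduces $G$ to two local groups, and Section~3 computes them. Theorem~\ref{thm:four} is proved in Section~4. Theorems~\ref{thm:ham} and \ref{thm:fix} and Corollary~\ref{cor:iff} are proved in Section~5. Section~6 contains the counterexamples and two applications.

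\section{Differential Galois theory}

\subsection{Picard-Vessiot extensions}

Let $K$ be a differential field with constants $\Cset$. A Picard-Vessiot extension $L\supset K$ is generated by the entries of a fundamental matrix of a linear system over $K$ and has no new constants. Its differential automorphisms over $K$ form a linear algebraic group $\Gal(L/K)$. We use the following facts from Chapter~1 of \cite{PS03}.
\begin{enumerate}
\item[\bf(G1)] A subgroup of $\Gal(L/K)$ is Zariski dense if and only if its fixed field is $K$.
\item[\bf(G2)] If $L\subset L'$ are Picard-Vessiot extensions of $K$, then restriction maps $\Gal(L'/K)$ onto $\Gal(L/K)$.
\item[\bf(G3)] The system is solvable by Liouvillian functions if and only if $\Gal(L/K)^0$ is solvable. By the Lie-Kolchin theorem, this holds if and only if $\Gal(L/K)^0$ is triangularizable.
\end{enumerate}
A triangularizable action remains so on subspaces, quotients, duals and symmetric powers.

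\subsection{Local Galois groups}

Let $\O_\pm$ be the ring of germs at $t=\pm\infty$ of functions $g(x^\h(t))$ with $g$ holomorphic at $0$. It is an integral domain, and it is closed under $\d/\d t$ by \eqref{eqn:sys}. Its fraction field $\Kset_\pm$ consists of the germs \eqref{eqn:K}.

Fix a fundamental matrix $\Phi$ of \eqref{eqn:ve}. The fields $\Lset=\Kset(\Phi)$ and $\Lset_\pm=\Kset_\pm(\Phi)$ consist of meromorphic functions, so they have no new constants and are Picard-Vessiot extensions. Taking germs embeds $\Lset$ in $\Lset_\pm$. Restriction then identifies $G_\pm=\Gal(\Lset_\pm/\Kset_\pm)$ with subgroups of $G=\Gal(\Lset/\Kset)$.

\begin{lem}
\label{lem:dense}
The subgroup generated by $G_+$ and $G_-$ is Zariski dense in $G$.
\end{lem}

\begin{proof}
An element of $\Lset$ fixed by both groups has its germs in $\Kset_+$ and $\Kset_-$, by (G1). Hence it lies in $\Kset$, and (G1) gives the claim.
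\end{proof}

In particular, a subspace is invariant under $G$, or a vector is fixed by $G$, as soon as this is true for both $G_+$ and $G_-$.

\section{Asymptotic analyses}

We work at $+\infty$. Reversing time gives the corresponding statements at $-\infty$.

Let $E_\pm\subset V$ be the space of solutions tending to $0$ as $t\to\pm\infty$. We recall some standard consequences of hyperbolicity \cite{CL55,G92}. The local stable and unstable manifolds are analytic, $\dim E_+=n_\s$, $\dim E_-=n-n_\s$ and $B=E_+\cap E_-$. The bounded solutions of \eqref{eqn:ave} form the annihilator of $E_++E_-$ under the constant pairing $\psi^\T\xi$.

\subsection{Exponential expansions}

Convergent expansions of the type \eqref{eqn:exp} go back to Poincar\'e and Lyapunov. We derive them from the Poincar\'e-Dulac theorem \cite[Section~5]{IY08}, stated after integration of the triangular normal form.
\begin{enumerate}
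\item[\bf(PD)] Let a holomorphic vector field have an equilibrium whose eigenvalues $\nu_j$ all have negative real parts. In suitable holomorphic coordinates its flow is $z_j(t)=\e^{\nu_jt}P_j(t,z(0))$, with polynomials $P_j$. If $\nu_i=\alpha\cdot\nu$ implies $\alpha=e_i$, one can take $P_j=z_j(0)$.
\end{enumerate}
Let $\E$ be the ring of finite sums \eqref{eqn:exp}, and let $\R_+$ be the ring of germs generated by $\O_+$ and $\E$.

\begin{lem}
\label{lem:pd}
For large $t$ we have $x^\h(t)=h(z(t))$, where $h:(\Cset^{n_\s},0)\to(\Cset^n,0)$ is a holomorphic immersion and $z_j(t)=p_j(t)\e^{\lambda_jt}\in\O_+$ with polynomials $p_j$. The entries of $\Phi$ and $\Phi^{-1}$ belong to $\R_+$.
\end{lem}

\begin{proof}
Write the complexified local stable manifold as a graph $x=\iota(y)$, where $y$ is a linear function of $x$, and let $\dot y=f_\s(y)$ be the restricted system. The first assertion is (PD) for $f_\s$.

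For a large constant $c$, (PD) also applies to
\[
\dot y=f_\s(y),\quad\dot\eta=\bigl(\D f(\iota(y))-c\,\id\bigr)\eta.
\]
Let $\Psi$ be the normalizing map for this system and $\phi^t$ its flow. Along the solution $(y(t),0)$ given by $x^\h$, and for $t\ge t_0$ with $t_0$ large, the chain rule gives
\[
\D\phi^{t-t_0}(y(t_0),0)=\D\Psi(y(t),0)^{-1}\,Q(t)\,\D\Psi(y(t_0),0).
\]
Here $Q(t)$ is the Jacobian matrix of the normalized flow, so its entries lie in $\E$. The first factor has entries in $\O_+$. The lower right block of the left side is $\e^{-c(t-t_0)}\Phi(t)\Phi(t_0)^{-1}$, which proves the claim for $\Phi$. Replacing $\D f$ by $-\D f^\T$ proves it for $\Phi^{-1}$.
\end{proof}

Let $\S$ be the differential ring of formal sums \eqref{eqn:exp} with finitely many exponents in each half-plane $\Re\omega\ge\rho$. Its constants are $\Cset$.

\begin{lem}
\label{lem:exp}
Every $\varphi\in\R_+$ has a unique expansion in $\S$ such that
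\begin{equation}
\varphi(t)-\sum_{\Re\omega\ge\rho}p_\omega(t)\e^{\omega t}=o(\e^{\rho t})\quad\mbox{for all $\rho\in\Rset$}.
\label{eqn:asy}
\end{equation}
It converges to $\varphi$ for large $t$, and this embeds $\R_+$ in $\S$ as a differential ring. Moreover, $\varphi(t)\to0$ if and only if all exponents have negative real parts.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:pd}, $\varphi$ is a finite sum of terms $t^k\e^{\nu t}g(z(t))$ with $g$ holomorphic at $0$. For some $\kappa>0$ we have $|z(t)|=O(\e^{-\kappa t})$ and $\Re(\alpha\cdot\lambda)\le-\kappa|\alpha|$. The Taylor series of $g$, evaluated at $z(t)$, converges absolutely for large $t$. Collecting equal exponents gives an element of $\S$ with sum $\varphi$, and Taylor's remainder estimate gives \eqref{eqn:asy}.

A nonzero element of $\E$ whose exponents satisfy $\Re\omega\ge\rho$ is not $o(\e^{\rho t})$, because a nonzero trigonometric polynomial does not tend to zero. This proves uniqueness and, with $\rho=0$, the last assertion. The construction respects sums, products and derivatives, and it is injective by convergence.
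\end{proof}

We identify elements of $\R_+$ with their expansions. An exponent of maximal real part is called \emph{leading}.

\begin{lem}
\label{lem:formal}
Every solution of \eqref{eqn:ve} in $\S^n$ belongs to $V$. Its leading exponents are eigenvalues of $\D f(0)$.
\end{lem}

\begin{proof}
If $\xi\in\S^n$ is a solution, then $\Phi^{-1}\xi\in\S^n$ has zero derivative and is constant. All exponents of $\D f(x^\h)-\D f(0)$ have negative real parts. Hence each leading term $p_\omega(t)\e^{\omega t}$ solves $\dot\xi=\D f(0)\xi$, and $\omega$ is an eigenvalue.
\end{proof}

\begin{lem}
\label{lem:inK}
We have $\e^{\omega t}\in\Kset_+$ for all $\omega\in\Lambda_+$. If $x^\h$ is secular at $+\infty$, then $t\in\Kset_+$.
\end{lem}

\begin{proof}
Suppose that $p_j\ne0$ in Lemma~\ref{lem:pd}, and let $d$ be its degree. Then $(\d/\d t-\lambda_j)^dz_j\in\O_+$ is a nonzero multiple of $\e^{\lambda_jt}$. Since $x^\h=h(z)$, these $\lambda_j$ generate a group containing $\Lambda_+$.

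If $x^\h$ is secular, then $d\ge1$ for some $j$. In that case $(\d/\d t-\lambda_j)^{d-1}z_j=(at+b)\e^{\lambda_jt}$ with $a\ne0$, so $t\in\Kset_+$.
\end{proof}

\subsection{Computation of the Galois group}

Let $T_\pm$ be the group of pairs $(\chi,c)$, where $\chi:\Cset\to\Cset^*$ is a homomorphism of abstract groups which is trivial on $\Lambda_\pm$, and $c\in\Cset$. If $x^\h$ is secular at $\pm\infty$, we require $c=0$. This commutative group acts on series by the differential automorphisms
\begin{equation}
(\chi,c)\cdot\sum p_\omega(t)\e^{\omega t}=\sum\chi(\omega)p_\omega(t+c)\e^{\omega t}.
\label{eqn:act}
\end{equation}
The construction is modeled on the exponential torus in Ramis's density theorem \cite[Chapters~3 and 8]{PS03}.

\begin{thm}
\label{thm:G}
Under {\rm(H1)} and {\rm(H2)}, $G_\pm$ is the image of $T_\pm$ acting by \eqref{eqn:act} on the expansions at $\pm\infty$, and $G$ is the Zariski closure of the group generated by these two images. The group $G_\pm$ preserves $E_\pm$. A nonzero solution of \eqref{eqn:ve} or \eqref{eqn:ave} spans a $G_\pm$-invariant line if and only if it is pure at $\pm\infty$.
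\end{thm}

\begin{proof}
The expansion of $g(x^\h)$ is obtained by substituting that of $x^\h$ into the Taylor series of $g$. So $T_+$ fixes $\O_+$ pointwise. It also preserves $\E$. Hence it acts on $\R_+$ and on its fraction field by differential automorphisms over $\Kset_+$. These preserve $V$, and we obtain a homomorphism $T_+\to G_+$.

To see that it is onto, use Lemma~\ref{lem:pd} to choose a finitely generated group $\Lambda'$, with $\Lambda_+\subset\Lambda'\subset\Cset$, such that
\[
\Lset_+\subset\Lset':=\Kset_+(t,\e^{\omega t}:\omega\in\Lambda').
\]
The field $\Lset'$ is a Picard-Vessiot extension of $\Kset_+$. By (G2), any $\sigma\in G_+$ extends to it. The extension sends $t$ to $t+c$ and $\e^{\omega t}$ to $\chi(\omega)\e^{\omega t}$, for a constant $c$ and a character $\chi$ of $\Lambda'$. Since $\Cset^*$ is divisible, $\chi$ extends to $\Cset$. By Lemma~\ref{lem:inK} we have $(\chi,c)\in T_+$, and this pair acts on $\Phi$ as $\sigma$ does. Lemma~\ref{lem:dense} now gives the description of $G$.

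The action \eqref{eqn:act} does not change the set of exponents, so it preserves $E_+$ by Lemma~\ref{lem:exp}. The last assertion follows from two observations. The characters of $\Cset/\Lambda_+$ separate its points, and a polynomial proportional to all its translates is constant.
\end{proof}

\begin{rmk}
\label{rmk:same}
In \cite{BY12a,Y21} one has $x^\h(t)=h_\pm(\e^{\nu_\pm t})$ near $\pm\infty$, with $h_\pm$ holomorphic at $0$ and $h_\pm'(0)\ne0$. Then $\Kset_\pm$ is the field of convergent Laurent series in $z=\e^{\nu_\pm t}$, and the monodromy around $z=0$ belongs to $G_\pm$. The coefficient field of those papers consists of the meromorphic functions on a simply connected surface $\Gamma_\loc$, on which the two points $z=0$ are the only singularities. That field is contained in $\Kset$, so its Galois group contains $G$. By Schlesinger's theorem, the two monodromy matrices generate a Zariski dense subgroup of it. Hence the two groups coincide.
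\end{rmk}

\section{Proof of Theorem~\ref{thm:four}}

\begin{lem}
\label{lem:B}
Let $n=4$ and assume {\rm(C)}. Then $E_+=E_-=B$ is a $G$-invariant plane on which $G$ is triangularizable. The group $G$ is triangularizable if and only if it preserves a line in $V/B$, and the same holds for $G^0$.
\end{lem}

\begin{proof}
We have $\dim E_++\dim E_-=4$ and $\dim(E_+\cap E_-)\ge2$. So both spaces equal $B$, which is invariant by Theorem~\ref{thm:G}. The solution $\dot x^\h=f(x^\h)\in B$ has components in $\Kset$ and is fixed by $G$. An invariant line in $V/B$ therefore completes $\Cset\dot x^\h\subset B$ to an invariant full flag. Conversely, a triangularizable group has an invariant line in every nonzero quotient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
(i) The bounded solutions of \eqref{eqn:ave} form the $G$-module dual to the plane $V/B$. By Lemma~\ref{lem:B}, $G$ is triangularizable exactly when this module has an invariant line. By Theorem~\ref{thm:G}, such lines are those spanned by solutions pure at both ends.

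(ii) Normalize $F(0)=0$, so that $F$ vanishes on the orbit. Since $F$ is invariant under the flow, its order of vanishing $k\ge1$ at $x^\h(t)$ is independent of $t$, and so is
\[
P(\xi)=\D^kF(x^\h(t))(\xi(t),\ldots,\xi(t)),\quad\xi\in V.
\]
This is a nonzero form of degree $k$ on $V$. The coefficients of $\D^kF(x^\h)$ lie in $\Kset$, so $P(\sigma\xi)=\sigma(P(\xi))=P(\xi)$ for $\sigma\in G$. Letting $t\to\infty$ shows that $P$ vanishes on $B$.

Let $l$ be the order of vanishing of $P$ along $B$, so that $1\le l\le k$, and write
\[
P(b+\eta)=P_l(b,\eta)+O(|\eta|^{l+1}),\quad b\in B.
\]
The nonzero polynomial $P_l$ has degree $k-l$ in $b$ and degree $l$ in $\eta$. It depends only on $b$ and the class of $\eta$ in $V/B$, and it is $G$-invariant. Hence the forms $P_l(b,\cdot)$ span a nonzero $G$-module which is a quotient of $\mathrm{Sym}^{k-l}B$.

The group $G$ is triangularizable on this module. So it preserves, up to scalars, a nonzero form of degree $l$ on the plane $V/B$. The zero set of that form consists of at least one and at most $l$ lines. They are permuted by $G$, and each is preserved by $G^0$. If $k=1$, there is just one line and $G$ preserves it. Lemma~\ref{lem:B} gives both conclusions. For a Hamiltonian $F=H$ we have $k=1$, because $\dot x^\h\ne0$.
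\end{proof}

\begin{rmk}
\label{rmk:old}
Suppose that an analytic invariant surface $\M$ contains $0$ and $x^\h$. The solutions tangent to $\M$ form a plane defined at each end by linear equations over $\Kset_\pm$, so this plane is $G$-invariant. It meets $B$ only in $\Cset\dot x^\h$, since the origin is a saddle on $\M$. It thus gives an invariant line in $V/B$, and we recover the theorem of \cite{BY12a}.

Condition (B3) of \cite{Y21} provides an unbounded solution $\varphi$ which at each end is a pure series plus decaying terms. For $\sigma\in G_\pm$ we then have $\sigma\varphi\in\Cset\varphi+E_\pm$. So under (C) the class of $\varphi$ spans an invariant line in $V/B$, and we recover that theorem too.
\end{rmk}

\section{Proofs of Theorems~\ref{thm:ham} and \ref{thm:fix}}

We assume (H3) until the proof of Corollary~\ref{cor:iff}.

\subsection{General case}

\begin{lem}
\label{lem:gp}
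The orbit $x^\h$ is not secular at either end. The groups $\Lambda_+$ and $\Lambda_-$ are generated by the stable and the unstable eigenvalues, respectively, and $G_\pm$ acts trivially on $E_\pm$.
\end{lem}

\begin{proof}
By (PD) we can take $z_j=c_j\e^{\lambda_jt}$ in Lemma~\ref{lem:pd}. Together with (H3), this gives the assertions on secular terms and on $\Lambda_+$. The coefficient of $\e^{\lambda_jt}$ in $x^\h$ is $c_j\partial_jh(0)$, so $c_j\ne0$. Differentiating the family of solutions $h(z(t))$ with respect to $c_j$ shows that the functions $z_j\partial_jh(z)$ solve \eqref{eqn:ve}. They form a basis of $E_+$, and their components lie in $\O_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fix}, except case {\rm(ii)}]
By Lemma~\ref{lem:gp}, both $G_+$ and $G_-$ fix $B$ pointwise. So $B\subset V^G$. Conversely, if $\xi\in V^G$, then \eqref{eqn:act} shows that its exponents at $+\infty$ lie in $\Lambda_+$. The leading ones are eigenvalues by Lemma~\ref{lem:formal}, and in case (i) they must be stable. Thus $\xi\in E_+$, and likewise $\xi\in E_-$.
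\end{proof}

\subsection{Case of a symmetric spectrum}

Let the eigenvalues be $\pm\lambda_1,\ldots,\pm\lambda_m$. On expansions at $\pm\infty$ define
\[
N_\pm\sum p_\omega(t)\e^{\omega t}=\sum\dot p_\omega(t)\e^{\omega t}.
\]
This derivation commutes with $\d/\d t$ and annihilates $\D f(x^\h)$. By Lemma~\ref{lem:formal} it acts on $V$. The pair $(1,c)\in T_\pm$ acts as $\exp(cN_\pm)$.

\begin{lem}
\label{lem:N}
We have $N_\pm V\subset E_\pm\subset\ker N_\pm$ and $G_\pm=\{\id+cN_\pm\mid c\in\Cset\}$.
\end{lem}

\begin{proof}
Lemma~\ref{lem:gp} gives $N_+E_+=0$. Write $\D f(x^\h)=C_0+\sum_\nu C_\nu\e^{\nu t}$, where $\nu$ runs over the numbers $\alpha\cdot\lambda$ with $\alpha\ne0$. A series \eqref{eqn:exp} solves the VE if and only if
\[
\dot p_\omega+(\omega-C_0)p_\omega=\sum_\nu C_\nu p_{\omega-\nu}\quad\mbox{for all $\omega$}.
\]
For any constant matrix $C$, the operator $\d/\d t+C$ is onto $\Cset[t]^n$, as one sees by separating the invertible and nilpotent parts of $C$. Take for $p_{-\lambda_j}$ an eigenvector of $C_0$ for $-\lambda_j$, and solve in order of decreasing $\Re\omega$. By Lemma~\ref{lem:formal} we obtain $\eta_j\in V$ whose exponents all have the form $-\lambda_j+\alpha\cdot\lambda$.

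The $\lambda_j$ are distinct, so the leading terms show that $\eta_1,\ldots,\eta_m$ form a basis of $V$ modulo $E_+$. Thus all exponents of all solutions lie in $\Lambda_+$, and the characters $\chi$ act trivially on $V$.

Each exponent of $N_+\eta_j$ has the form $-\lambda_j+\alpha\cdot\lambda$ with $\alpha\ne0$. It cannot equal $-\lambda_i$, since $\lambda_j=(\alpha+e_i)\cdot\lambda$ would contradict (H3). Hence the leading exponents of $N_+\eta_j$ are stable eigenvalues, and $N_+\eta_j\in E_+$. In particular $N_+^2=0$, and Theorem~\ref{thm:G} gives the form of $G_+$.
\end{proof}

The next lemma is the elementary representation theory of two operators of square zero.

\begin{lem}
\label{lem:sl2}
The group $G$ is connected. Each composition factor of $V$ is a trivial line or a plane on which $G$ acts as $\SL(2,\Cset)$. The number $r$ of planes equals the number of nonzero eigenvalues of $N_+N_-$, counted with multiplicity.
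\end{lem}

\begin{proof}
The groups $G_\pm$ are connected, and hence so is $G$. A subspace is $G$-invariant exactly when it is invariant under $N_+$ and $N_-$. The operator $N_+N_-+N_-N_+$ commutes with both, so it is a scalar $\gamma$ on any composition factor $W$. Choose $w\in W\setminus\{0\}$ with $N_+w=0$. Then $N_+N_-w=\gamma w$.

If $\gamma=0$, one of $w$ and $N_-w$ is nonzero and annihilated by both operators. So $W$ is a trivial line.

If $\gamma\ne0$, then $w$ and $N_-w$ form a basis of $W$. In this basis $G_+$ and $G_-$ are the upper and lower unipotent groups, which generate $\SL(2,\Cset)$, and $N_+N_-=\diag(\gamma,0)$.
\end{proof}

Since $N_-V\subset E_-$ and $N_+B=0$, we obtain
\begin{equation}
r\le\operatorname{rank}N_+N_-\le\dim(E_-/B)=m-n_0.
\label{eqn:r}
\end{equation}

\subsection{Hamiltonian case}

Assume (H4). Let $\Omega$ be the symplectic form, which is constant on pairs of solutions of \eqref{eqn:ve}. Let $\Pi$ be the matrix of the permutation $j\mapsto j^*$.

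Birkhoff's theorem (see \cite{MHO09}) gives a formal symplectic change of variables $x=\phi(q,p)$ with the following properties. The quadratic part of $H\circ\phi$ is $\sum\lambda_jq_jp_j$. Only monomials $q^\alpha p^\beta$ with $(\alpha-\beta)\cdot\lambda=0$ occur in $H\circ\phi$. The change is real, in the sense that conjugating the coefficients of $\phi$ gives $\phi(\Pi q,\Pi p)$. We do not need $\phi$ to converge.

By (H4), such a monomial with $|\alpha|\le2$ or $|\beta|\le2$ has $\alpha=\beta$. Hence each monomial omitted in \eqref{eqn:bnf} has degree at least three in $q$ and at least three in $p$.

\begin{lem}
\label{lem:twist}
The spaces $E_\pm$ are Lagrangian. They have bases $\varphi_1^\pm,\ldots,\varphi_m^\pm$ such that $\overline{\varphi_j^\pm}=\varphi_{j^*}^\pm$, $\dot x^\h=\pm\sum\lambda_j\varphi_j^\pm$ and
\begin{equation}
N_\pm\xi=\sum_{j,k}a_{jk}\,\Omega(\varphi_k^\pm,\xi)\,\varphi_j^\pm,\quad\xi\in V.
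\label{eqn:N}
\end{equation}
\end{lem}

\begin{proof}
Elements of $\S$ whose exponents have negative real parts can be substituted into formal power series. So $(q,p)=\phi^{-1}(x^\h)$ is a formal solution of the normalized system, and its exponents have negative real parts.

Every nonconstant monomial of $H\circ\phi$ contains some $p_j$. If $p\ne0$, the equation $\dot p=-\partial_q(H\circ\phi)$ would therefore force a leading exponent of $p$ to be some $-\lambda_j$, which has positive real part. Hence $p=0$ and $q_j=c_j\e^{\lambda_jt}$. As in Lemma~\ref{lem:gp}, $c_j\ne0$. Since $x^\h$ is real, $\overline{c_j}=c_{j^*}$.

The matrix $\D\phi(q,0)$ is symplectic and not secular, so the substitution $\xi=\D\phi(q,0)(X,Y)$ respects $\Omega$ and $N_+$. It turns the VE into
\[
\dot X_j=\lambda_jX_j+q_j\sum_ka_{jk}q_kY_k,\quad\dot Y_j=-\lambda_jY_j.
\]
This system has the solutions
\[
\varphi_k^+:\ X=q_ke_k,\ Y=0;\qquad
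\zeta_k:\ X=t\sum_ja_{jk}q_je_j,\ Y=q_k^{-1}e_k.
\]
By Lemma~\ref{lem:formal} they give a basis of $V$, and the $\varphi_k^+$ span $E_+$. We have
\[
\Omega(\varphi_j^+,\varphi_k^+)=0,\quad\Omega(\varphi_j^+,\zeta_k)=\delta_{jk},\quad N_+\zeta_k=\sum_ja_{jk}\varphi_j^+.
\]
These relations and the form of $q$ give the assertions at $+\infty$.

At $-\infty$ we find $q=0$ and $p_j=c_j'\e^{-\lambda_jt}$. We take $\varphi_k^-$ with $(X,Y)=(0,p_ke_k)$, and $\zeta_k$ with $(X,Y)=(-p_k^{-1}e_k,\,t\sum_ja_{jk}p_je_j)$. The same three relations hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fix}, case {\rm(ii)}]
If $\det A\ne0$, then \eqref{eqn:N} gives $\ker N_\pm=E_\pm$. Hence $V^G=\ker N_+\cap\ker N_-=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
By Lemma~\ref{lem:sl2}, $G$ is triangularizable if $r=0$, and $G=G^0$ is not solvable if $r>0$. It remains to prove equality in \eqref{eqn:r} under (H4) and (H5).

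Put $M_{jk}=\Omega(\varphi_j^+,\varphi_k^-)$. The Lagrangian spaces $E_\pm$ meet in $B$, which contains $\dot x^\h$. So Lemma~\ref{lem:twist} gives
\[
\operatorname{rank}M=m-n_0,\quad M\lambda=M^\T\lambda=0,\quad\overline M=\Pi M\Pi^\T.
\]
The operator $N_+N_-$ maps $V$ into $E_+$. By \eqref{eqn:N}, its matrix on $E_+$ is
\begin{equation}
-AMAM^\T.
\label{eqn:AM}
\end{equation}

By (H5) there is an $m\times(m-1)$ matrix $U$ whose columns form a basis of $\I$ and which satisfies $U^\T AU=\epsilon\,\id$ with $\epsilon=\pm1$. These columns are also a complex basis of $\{I\in\Cset^m\mid\lambda\cdot I=0\}$. Hence $M=UM_0U^\T$ for a unique matrix $M_0$, which has rank $m-n_0$. Since $\overline U=\Pi U$, uniqueness shows that $M_0$ is real.

Now $AMAM^\T=\epsilon(AU)(M_0M_0^\T U^\T)$. Exchanging the two factors, we see that its nonzero eigenvalues are those of $M_0M_0^\T$, with the same multiplicities. The latter matrix is real symmetric of rank $m-n_0$. Lemma~\ref{lem:sl2} gives $r=m-n_0$.
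\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
For $m=2$, (C) means $n_0=m$ and (H5) means $\tau\ne0$. So we need only check (H3) and (H4).

At a saddle-focus, $\lambda_1$ and $\lambda_2=\overline{\lambda_1}$ are linearly independent over $\Rset$, which excludes all the resonances. By Lemma~\ref{lem:formal} applied to $\dot x^\h$, one of them is an exponent of $x^\h$ at $+\infty$. Since $x^\h$ is real, both are. The same holds at $-\infty$.

For real eigenvalues put $\rho=\lambda_2/\lambda_1\ge1$. A nontrivial representation of $1$, $\rho$, $2$, $1+\rho$ or $2\rho$ as $\alpha_1+\alpha_2\rho$ forces $2\rho\in\Zset$. Thus (H4) holds, and (H3) can fail only if $x^\h$ lies on an axis of the linearizing coordinates of the stable or the unstable manifold. Each of these four axes carries two orbits.
\end{proof}

\begin{rmk}
The twist is needed for $G$ to detect (C) in this way. For $m=2$ the matrix $M$ is a multiple of $vv^\T$, where $v=(\lambda_2,-\lambda_1)^\T$, and $\tau=v^\T Av$. If (H3) and (H4) hold and $\tau=0$, then \eqref{eqn:AM} vanishes. So $G$ is triangularizable whether or not (C) holds.
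\end{rmk}

\section{Examples}

\subsection{Counterexamples}

Put $u=\sech t$, so that $\dot u=-u\tanh t$, $\dot u^2=u^2-u^4$ and $\ddot u=u-2u^3$. In this subsection the nonzero components of $x^\h$ are $u$ and $\dot u$. Remark~\ref{rmk:same} applies with $z=\e^{\mp t}$, and $\e^t\in\Kset$. All three counterexamples rest on the system
\begin{equation}
\dot y=\begin{pmatrix}-d_1\tanh t&b_1(t)\\ b_2(t)&-d_2\tanh t\end{pmatrix}y.
\label{eqn:two}
\end{equation}

\begin{lem}
\label{lem:two}
Let $d_1,d_2$ be real, with $d_1-d_2$ irrational and $|d_1-d_2|<1$. Let $b_1,b_2$ be polynomials in $u,\dot u$ without constant term, each nonnegative on $\Rset$ and not identically zero. Then every solution of \eqref{eqn:two} satisfies $y_i=O(u^{d_i})$. If $\Lset$ contains the components of all these solutions, then $G^0$ is not solvable.
\end{lem}

\begin{proof}
The functions $Y_i=u^{-d_i}y_i$ satisfy
\[
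\dot Y_1=u^{d_2-d_1}b_1Y_2,\quad\dot Y_2=u^{d_1-d_2}b_2Y_1.
\]
Both coefficients are integrable on $\Rset$, so $Y$ has limits at $\pm\infty$. This gives the first assertion. Both coefficients are also nonnegative with positive integrals. Picard iteration therefore shows that if $Y(-\infty)=e_j$, then both components of $Y(+\infty)$ are positive.

In the variable $z=\e^{\mp t}$, Eq.~\eqref{eqn:two} has a regular singularity at $z=0$ with residue $\diag(d_1,d_2)$. So it has solutions $y^{\pm,j}=u^{d_j}(e_j+O(z))$, $j=1,2$, in which the second factor is holomorphic in $z$. As $|d_1-d_2|<1$, they satisfy $Y(\pm\infty)=e_j$. By the previous paragraph, no $y^{-,j}$ is proportional to any $y^{+,k}$.

The monodromy at $\pm\infty$ belongs to $G$ and multiplies $y^{\pm,j}$ by $\e^{2\pi id_j}$. Some positive power of it lies in $G^0$. Since $d_1-d_2$ is irrational, the only invariant lines of this power are the two lines $\Cset y^{\pm,j}$. Hence $G^0$ has no invariant line in the solution space of \eqref{eqn:two}. By the Lie-Kolchin theorem it is not solvable.
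\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Put $\ell=\sqrt2$ and
\[
F_1=x_3^2-x_1^2+x_1^4,\quad F_2=x_1x_4-\ell x_2x_3,\quad W=\ell^2-\ell(\ell+1)x_1^2.
\]

(i) Consider
\[
\dot x_1=x_3,\quad\dot x_3=x_1-2x_1^3+x_3F_2,\quad
\dot x_2=x_4,\quad\dot x_4=Wx_2+F_1.
\]
This system is reversible under $\diag(1,1,-1,-1)$. It has the eigenvalues $\pm1,\pm\ell$ and the symmetric homoclinic orbit $x^\h=(u,0,\dot u,0)$. For $\xi\in V$ put $y_i=\D F_i(x^\h)\xi$, so that $y_2=u\xi_4-\ell\dot u\xi_2$. The VE reads
\[
\dot\xi_1=\xi_3,\quad\dot\xi_3=(1-6u^2)\xi_1+\dot uy_2,\quad
\dot\xi_2=\xi_4,\quad\dot\xi_4=W(x^\h)\xi_2+y_1.
\]
It has the bounded solution $(0,u^\ell,0,\ell u^{\ell-1}\dot u)$, for which $y=0$. So (C) holds. Differentiation gives
\begin{equation}
\dot y_1=2\dot u^2y_2,\quad\dot y_2=uy_1+(\ell-1)(\tanh t)\,y_2.
\label{eqn:y}
\end{equation}
Every solution of \eqref{eqn:y} arises in this way, because $y(0)=(2\xi_1(0),\xi_4(0))$. Lemma~\ref{lem:two} applies with $d_1=0$ and $d_2=1-\ell$.

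(ii) Consider
\begin{gather*}
\dot x_1=x_3,\quad\dot x_3=x_1-2x_1^3,\\
\dot x_2=x_2+x_4,\quad\dot x_4=x_4+Wx_2+x_5,\quad\dot x_5=x_5+2x_3^2F_2,
\end{gather*}
with $\dot x_j=x_j$ for $j>5$. The eigenvalues are $\pm1$ and $1\pm\ell$. The $(x_1,x_3)$-plane is invariant and contains the orbit $(u,\dot u)$. The functions $\e^{-t}(\xi_2,\xi_4,\xi_5)$ satisfy the same equations as $(\xi_2,\xi_4,y_1)$ in part (i). So $\Lset$ contains the solutions of \eqref{eqn:y}, and $G^0$ is not solvable. The solution with $(\xi_2,\xi_4)=\e^t(u^\ell,\ell u^{\ell-1}\dot u)$ and all other components zero is bounded, since $\ell>1$. So (C) holds.

(iii) We use a Darboux factorization. Let $\Delta=\diag(1,\sqrt2,1,\ldots,1)$ have size $m-1$, let $S=e_1e_2^\T+e_2e_1^\T$, and put
\[
Q(q,p)=\Delta^2+q^2(S^2-\Delta^2-\Delta)+p(S+\Delta S+S\Delta),\quad q,p\in\Rset.
\]
This matrix is symmetric, and $Q(u,\dot u)=R^2+\dot R$ for $R=-(\tanh t)\Delta+uS$. Take
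\[
H=\tfrac12(p^2-q^2+q^4)+\tfrac12w^\T w-\tfrac12y^\T Q(q,p)y,
\]
where $w$ is conjugate to $y\in\Rset^{m-1}$. The eigenvalues are $\pm1$ and $\pm\sqrt2$. The plane $y=w=0$ is invariant and contains the orbit $(q,p)=(u,\dot u)$.

The VE splits into a tangential part and the normal part $\ddot y=Q(u,\dot u)y$. Every solution of $\dot y=Ry$ solves the latter. The first two components of such a solution satisfy \eqref{eqn:two} with $(d_1,d_2)=(1,\sqrt2)$ and $b_1=b_2=u$, and the others are multiples of $u$. By Lemma~\ref{lem:two} these solutions are bounded, so $n_0=1+(m-1)=m$. The same lemma shows that $G^0$ is not solvable.
\end{proof}

\subsection{Two Hamiltonian systems}

In both systems below $H$ has no cubic terms. The quartic part of \eqref{eqn:bnf} is then the resonant part of the quartic terms of $H$.

First consider the stationary Swift-Hohenberg equation
\[
v''''+\beta v''+v-v^3=0,\quad|\beta|<2,
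\]
with $H=v'v'''-\frac12(v'')^2+\frac\beta2(v')^2+\frac12v^2-\frac14v^4$. The origin is a saddle-focus with $\lambda_1^2+\lambda_2^2=-\beta$ and $\lambda_1^2\lambda_2^2=1$. Introduce linear coordinates by $v^{(k)}=\sum_j\lambda_j^k(X_j+(-1)^kY_j)$ for $0\le k\le3$. Then $J_j=X_jY_j$ is a nonzero multiple of $I_j$, and the normal form is
\[
-2(\lambda_1^2-\lambda_2^2)(\lambda_1^2J_1-\lambda_2^2J_2)-\tfrac32(J_1^2+4J_1J_2+J_2^2)+\cdots.
\]
At $(J_1,J_2)=(\lambda_2^2,\lambda_1^2)$ the first term vanishes and the second equals $-\frac32(\beta^2+2)$. Hence $\tau\ne0$. By Corollary~\ref{cor:iff}, for every $|\beta|<2$ and every orbit homoclinic to the origin, the VE is integrable exactly when (C) holds. No formula for the orbit is needed.

Next consider the steady states of the coupled Ginzburg-Landau equations in Section~5 of \cite{BY12a}, in the symmetric case
\[
H=\tfrac12(x_3^2+x_4^2-x_1^2-sx_2^2)+\tfrac14(x_1^4+2\beta_1x_1^2x_2^2+\beta_2x_2^4).
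\]
Let $s>1$ and $2\sqrt s\notin\Zset$. With $x_1=(q_1+p_1)/\sqrt2$ and $x_2=(q_2+p_2)/\sqrt{2\sqrt s}$, the normal form is
\[
-I_1-\sqrt s\,I_2+\frac38I_1^2+\frac{\beta_1}{2\sqrt s}I_1I_2+\frac{3\beta_2}{8s}I_2^2+\cdots,
\]
so that $\tau=(3s^2-4s\beta_1+3\beta_2)/(4s)$. The axes of the linearizing coordinates lie in the invariant planes $x_2=x_4=0$ and $x_1=x_3=0$. Thus, if $4s\beta_1\ne3(s^2+\beta_2)$, then (C) is equivalent to integrability of the VE for every homoclinic orbit outside these planes. This covers the branches created in the pitchfork bifurcations of \cite{BY12a}.

The orbits in the planes are true exceptions to Corollary~\ref{cor:iff}. Take $x_1=\sqrt2\sech t$, $x_2=0$ and $2\beta_1=s-\sqrt s$. The normal part of the VE is $\ddot\xi_2=(s-2\beta_1\sech^2t)\xi_2$, and its general solution is
\[
\xi_2=\cosh^{\sqrt s}t\left(c_1+c_2\int_0^t\sech^{2\sqrt s}\theta\,\d\theta\right).
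\]
The solution with $c_2=0$ spans a $G$-invariant line in the normal part, and $\dot x^\h$ spans one in the tangential part. So $G$ is triangularizable. No nonzero $\xi_2$ is bounded, and hence (C) fails.

\end{document}
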